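\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\EE}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\g}{\gamma}
\newcommand{\Var}{\operatorname{var}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Critical thick points under Gaussian free field dynamics}
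\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which thicknesses occur under two dynamics of the planar Gaussian free field (GFF) studied by Espinosa Vergara and Sep\'ulveda. For the Ornstein--Uhlenbeck GFF, almost surely the thickness functions are precisely the functions of energy at most $4$. We also characterize the upper thickness functions. Contrary to a conjecture of these authors, their energy can be infinite.

For the stationary additive stochastic heat equation, almost surely a finite or infinite family of thicknesses $|\g_i|>2$ is seen at some time if and only if $\sum_i(\g_i^2/4-1)\le1$. In particular, times with $N$ thick points exist at the critical value $\g^2=4+4/N$, as they conjectured. For $|\g|\le2$, the $\g$-thick points have dimension $2-\g^2/2$ at every time. If thickness is defined by an upper limit, the threshold no longer depends on $N$.
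\end{abstract}
\maketitle

\section{Introduction}

Thick points are among the basic geometric features of the two-dimensional Gaussian free field (GFF), and they carry its Liouville measures. A point is $\g$-thick if the average of the field on the circle of radius $\epsilon$ around it grows like $\g\log(1/\epsilon)$. Hu, Miller and Peres \cite{HMP} proved that such points exist exactly when $|\g|\le2$, and that they form a set of dimension $2-\g^2/2$.

Espinosa Vergara and Sep\'ulveda \cite{ES} recently studied these points under two stationary evolutions: the Ornstein--Uhlenbeck GFF (OU-GFF) and the solution of the additive stochastic heat equation (SHEF). For the first, they found an energy threshold for the functions of time that the thickness of a point can follow. For the second, they found thresholds for the existence of times with $N$ points of thickness $\g>2$. Their existence results hold for one fixed parameter strictly below the threshold.

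In this article we give necessary and sufficient conditions for both dynamics. They include the critical cases, allow infinitely many points of different thicknesses, and hold for all parameters on a single event of probability one.

\subsection{Results}
Let $D\subset\R^2$ be a bounded domain, with Green's function $G_D(x,y)\sim-\log|x-y|$. For either dynamics, denote by $Y_\epsilon(x,t)$ the average at time $t$ over the circle $\partial B(x,\epsilon)$, in its jointly continuous version. Put
\[
\g_x^+(t)=\limsup_{\epsilon\to0}\frac{Y_\epsilon(x,t)}{\log(1/\epsilon)},\qquad
\g_x^-(t)=\liminf_{\epsilon\to0}\frac{Y_\epsilon(x,t)}{\log(1/\epsilon)}.
\]
When these agree, their common value is the \emph{thickness} $\g_x(t)$. The \emph{cluster set} of a family indexed by $\epsilon$ is the set of its subsequential limits as $\epsilon\to0$. A \emph{continuum} is a nonempty compact connected set, and $\dim$ is Hausdorff dimension. We give $C(\R)$ the topology of locally uniform convergence and $\R^\N$ the product topology.

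\subsubsection{Ornstein--Uhlenbeck GFF}
This is the centered Gaussian field $\Phi$ on $D\times\R$ with covariance $e^{-|t-s|/2}G_D(x,y)$. The relevant energy is
\[
\EE(f)=\int_\R\Big(f'(t)^2+\frac14f(t)^2\Big)dt,
\]
with $\EE(f)=\infty$ if $f\notin H^1(\R)$. By \cite[Theorem 1.2]{ES}, a fixed $f$ with $\EE(f)<4$ is almost surely the thickness function of some point, and no thickness function has energy above $4$. The dimension of the set of points following such an $f$ is also computed there.

Our first theorem describes every point of $D$, whether or not its thickness exists. Let $\B=\{f:\EE(f)\le4\}$, and let $\K_x\subset C(\R)$ be the cluster set of $\Phi_\epsilon(x,\cdot)/\log(1/\epsilon)$.

\begin{thm}\label{t.OU}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item For every $x\in D$, the set $\K_x$ is a continuum contained in $\B$. For all $t$,
\[
\g_x^+(t)=\max_{f\in\K_x}f(t),\qquad\g_x^-(t)=\min_{f\in\K_x}f(t).
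\]
\item For every continuum $\K\subset\B$, the set $\{x:\K_x=\K\}$ is uncountable and has dimension $2-\frac12\sup_\K\EE$.
\end{enumerate}
\end{thm}

To state the consequence for $\g^+$, define for $g:\R\to\R$
\[
\EE^+(g)=\sup_{t\in\R}\ \inf\{\EE(f):f\le g,\ f(t)=g(t)\},\qquad\inf\emptyset=\infty.
\]

\begin{cor}\label{c.OU}
Almost surely, the following hold for all $g:\R\to\R$.
\begin{enumerate}[(i)]
\item The set $\{x:\g_x=g\}$ is nonempty if and only if $\EE(g)\le4$. Its dimension is then $2-\EE(g)/2$.
\item The set $\{x:\g_x^+=g\}$ is nonempty if and only if $\EE^+(g)\le4$. Its dimension is then $2-\EE^+(g)/2$.
\item For all $s,t\in\R$ we have $\max_x|\g_x^+(t)-\g_x^+(s)|=2\sqrt{2-2e^{-|t-s|/2}}\le2\sqrt{|t-s|}$.
\end{enumerate}
\end{cor}

Part (iii) replaces the H\"older constant $2\sqrt2$ of \cite[Proposition 1.1]{ES} by the optimal one. Part (ii) disproves the conjecture of \cite[Remark 4.8]{ES} that $\EE(\g_x^\pm)\le4$. Indeed, the functions $2e^{-|\cdot-t|/2}$ have energy $4$, so there are points with $\g_x^+(t)=2$ for all $t\in\R$. The conjecture also fails locally: if $g$ is a sum of infinitely many nonnegative functions of energy $1$ with disjoint supports in $[0,1]$, then $\EE^+(g)\le1$ and $\EE(g)=\infty$.

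\subsubsection{Additive stochastic heat equation field}
This is the stationary solution $\Psi$ of
\[
\partial_t\Psi=\tfrac12\Delta\Psi+\sqrt{2\pi}\,\xi
\]
in $D\times\R$ with zero boundary values, where $\xi$ is space-time white noise. Let $\mathcal S_t$ be the set of \emph{super-thick} points at time $t$, namely those $x$ for which $\g_x(t)$ exists and $|\g_x(t)|>2$. Define
\[
c(\g)=\Big(\frac{\g^2}{4}-1\Big)_+ .
\]
Our main result is the following.

\begin{thm}\label{t.SHEF}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item For every $t\in\R$ we have $\sum_{x\in\mathcal S_t}c(\g_x(t))\le1$.
\item Let $(\g_i)$ be any finite or infinite sequence with $|\g_i|>2$ and $\theta:=\sum_ic(\g_i)\le1$. Consider the times $t$ at which $\mathcal S_t$ can be listed without repetition as $(x_i)$, with $\g_{x_i}(t)=\g_i$ for all $i$. In every open interval, these times form an uncountable set of dimension $1-\theta$.
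\item For every $t\in\R$ and $\g\in[-2,2]$, the set $\{x:\g_x(t)=\g\}$ is uncountable and has dimension $2-\g^2/2$.
\end{enumerate}
\end{thm}

Let $E_{N,\g}$ be the set of times with at least $N$ distinct points of thickness $\g$.

\begin{cor}\label{c.critical}
Almost surely, for all $N\ge1$ and $\g>2$,
\[
E_{N,\g}\ne\emptyset\quad\Longleftrightarrow\quad\g^2\le4+\frac4N .
\]
In that case $E_{N,\g}$ is dense and uncountable, and has dimension $1-Nc(\g)$.
\end{cor}

For fixed $\g$ with $\g^2\ne4+4/N$, the threshold and the dimension are due to \cite[Theorem 1.4 and (1.3)]{ES}, subject to the comment on definitions below. Existence at $\g^2=4+4/N$ is conjectured at the end of Section 5 of that paper. The authors suggest a link with critical $N$-Liouville measures. Our proof does not use these measures, and we do not construct them.

\subsubsection{Critical values and the upper thickness}
Theorem 1.4 of \cite{ES} is stated with $\g^+$ in place of $\g$. Its proof of emptiness takes the $N$ points to be high at a common radius. This is legitimate for the thickness, but $N$ upper limits can be attained along different sequences of radii. The next theorem covers both notions.

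For $\ba\in\R^\N$ put $\I(\ba)=\sum_ic(a_i)$. For a sequence $\bx=(x_i)_{i\ge1}$ of distinct points of $D$, let $\K_{\bx,t}\subset\R^\N$ be the cluster set of $(\Psi_\epsilon(x_i,t)/\log(1/\epsilon))_{i\ge1}$.

\begin{thm}\label{t.cluster}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item Every $\K_{\bx,t}$ is a continuum contained in $\{\I\le1\}$.
\item Let $\K\subset\{\I\le1\}$ be any continuum, and let $U_1,U_2,\dots\subset D$ be nonempty open sets. Consider the times $t$ for which there are distinct $x_i\in U_i$ with $\K_{\bx,t}=\K$. In every open interval, these times form an uncountable set of dimension $1-\sup_\K\I$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c.limsup}
Almost surely, for all $\g\in(2,\sqrt8]$ and $N\in\N\cup\{\infty\}$, the set of times with at least $N$ distinct points satisfying $\g_x^+(t)=\g$ is uncountable and has dimension $2-\g^2/4$.
\end{cor}

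Thus, for $N\ge2$, the phase transitions found in \cite{ES} are a property of $\g$ and are absent for $\g^+$.

\subsection{Ideas of the proofs and organization of the paper}
All lower bounds come from Proposition \ref{p.branch}. It says that, along the radii $2^{-k^6}$, \emph{every} small box has nearly the expected number of sub-boxes on which the circle averages grow with a given subcritical slope. A rough second moment bound gives this with small probability. Giving up $k^3$ dyadic scales produces so many independent attempts that we can take a union bound over all boxes. For the SHEF, the independence comes from keeping only the noise in a parabolic annulus.

The rest of the construction is deterministic. We build Cantor sets whose slopes vary slowly and have the desired cluster set. Critical values are approached from inside, so they need no separate argument.

Several ingredients have precedents. The first moment coverings and the second moment along Brownian tubes follow \cite{HMP,DPRZ}. Amplifying a weak bound by independent attempts is a standard device for branching random walks and the discrete GFF; see \cite{BDG}. Estimates uniform over all boxes of a random cascade appear in \cite{BS}. The closest analogue of Theorems \ref{t.OU} and \ref{t.cluster} is due to Attia and Barral \cite{AB}, who compute simultaneously the dimensions of the sets of branches of an $\R^d$-valued branching random walk with a given cluster set. We take from them this formulation and the idea of concatenating subcritical slopes. Theorem \ref{t.OU}(i) is in the spirit of Strassen's law \cite{Str}. Comparisons between regularizations of static fields are in \cite{CH,Amb}.

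Section \ref{s.prelim} collects estimates on the fields. Section \ref{s.branch} proves the branching estimate and builds the Cantor sets. Section \ref{s.OU} treats the OU-GFF and Section \ref{s.SHEF} the SHEF.

\section{Preliminaries}\label{s.prelim}

Throughout, $A$ is a compact subset of $D$, $r_A=\frac12(\operatorname{dist}(A,\partial D)\wedge1)$, and $T$ is a positive integer. Constants $C$ may change from line to line. They may depend on $A$, $T$ and other fixed data, but never on the scale. By exhaustion, an almost sure statement for each $(A,T)$ holds for all of them at once. Dyadic squares and intervals are closed.

We start with two general lemmas.

\begin{lemma}\label{l.sup}
Let $K,n,\sigma\ge1$, and let $Y$ be a continuous centered Gaussian process on a subset of $[-K,K]^N$. Assume that $\Var Y(v)\le\sigma^2$ and $\E(Y(v)-Y(w))^2\le e^{Kn}|v-w|^{1/2}$ for all $v,w$. Then, for some $C=C(K,N)$,
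\[
\P(\sup|Y|>C\sigma\sqrt n)\le2e^{-n}.
\]
\end{lemma}
\begin{proof}
In the canonical metric, the index set has diameter at most $2\sigma$ and is covered by $\exp(C(n+\log_+(1/\delta)))$ balls of radius $\delta$. Dudley's entropy bound \cite[Theorem 1.3.3]{AT} gives
\[
\E\sup Y\le C\int_0^{2\sigma}\sqrt{n+\log_+(1/\delta)}\,d\delta\le C\sigma\sqrt n .
\]
Now apply the Borell--TIS inequality $\P(\sup Y>\E\sup Y+u)\le e^{-u^2/2\sigma^2}$ \cite[Theorem 2.1.1]{AT} to $Y$ and $-Y$.
\end{proof}

\begin{lemma}\label{l.PZ}
Let $(W_v)_{v\in\Lambda}$ be nonnegative random variables of mean $1$, and let $M=|\Lambda|$. Assume that, for all $v$,
\[
\sum_w\E[W_vW_w]\le\beta M\qquad\text{and}\qquad\E[W_v^2]\le\beta M^\theta .
\]
Then, with probability at least $1/(8\beta)$, at least $M^{1-\theta}/(32\beta^2)$ of the $W_v$ are positive.
\end{lemma}
\begin{proof}
By the Paley--Zygmund inequality, $\P(\sum W_v\ge M/2)\ge1/(4\beta)$. By Markov's inequality, $\P(\sum W_v^2>8\beta^2M^{1+\theta})\le1/(8\beta)$. The number of positive terms is at least $(\sum W_v)^2/\sum W_v^2$.
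\end{proof}

\subsection{The GFF and the OU-GFF}
The only independence we need is the following.

\begin{defn}
Let $(Y_r(z))$ be a centered Gaussian family indexed by radii $r$ and points $z$ of a metric space. To the increment $Y_r(z)-Y_R(z)$, $r<R$, attach the annulus $\{w:r<d(z,w)<R\}$. We say that $Y$ has the \emph{annulus property} if this increment has variance $\log(R/r)$, and increments with disjoint annuli are uncorrelated.
\end{defn}

In that case $u\mapsto Y_{Re^{-u}}(z)-Y_R(z)$ is a standard Brownian motion. Moreover, the increments with radii at most $R$ around sets at mutual distance at least $2R$ form independent families.

Let $\Gamma$ be a GFF in $D$, and let $\mu_{r,x}$ be the uniform probability measure on $\partial B(x,r)$. Write $G_D(x,y)=-\log|x-y|+H(x,y)$, where $H$ is smooth and harmonic in each variable. For $x\in A$ and $r\le r_A$,
\[
\int G_D(y,\cdot)\,d\mu_{r,x}=-\log(|y-x|\vee r)+H(x,y).
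\]
Hence, for $x,x'\in A$ and $r,r'\le r_A$,
\begin{equation}\label{e.GFF}
\Var\Gamma_r(x)=\log\frac1r+O(1),\qquad
\E(\Gamma_r(x)-\Gamma_{r'}(x'))^2\le C\,\frac{|x-x'|+|r-r'|}{r\wedge r'} .
\end{equation}
Also, $\Gamma_r(x)-\Gamma_R(x)$ is the Dirichlet pairing of $\Gamma$ with the function $\log\frac{|\cdot-x|\vee R}{|\cdot-x|\vee r}$, whose gradient vanishes off the corresponding annulus. So $\Gamma$ has the annulus property for points of $A$ and radii at most $r_A$.

The function $e^{-|\cdot-t|/2}$ solves $-f''+f/4=\delta_t$, so it is the reproducing kernel of the Hilbert space $(H^1(\R),\EE)$. Fix an orthonormal basis $(h_i)$ of this space. Then $\sum_ih_i(t)h_i(s)=e^{-|t-s|/2}$, and we may construct the OU-GFF as
\begin{equation}\label{e.OU}
\Phi(\cdot,t)=\sum_{i\ge1}h_i(t)\Gamma^i,
\end{equation}
where the $\Gamma^i$ are independent GFFs.

\subsection{The SHEF and a local approximation}
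Let $p_u(y)=(2\pi u)^{-1}e^{-|y|^2/2u}$, and let $p_u^D$ be the heat kernel killed on $\partial D$. With $\xi$ a white noise on $\R^2\times\R$,
\[
\Psi_r(x,t)=\sqrt{2\pi}\int_{s<t}(p^D_{t-s}\mu_{r,x})(y)\,\xi(dy\,ds).
\]
We use the parabolic metric $d((x,t),(y,s))=|x-y|\vee|t-s|^{1/2}$. For $z=(x,t)$ and $0<r\le1$, define
\[
X_r(z)=\sqrt{2\pi}\int_{s<t}p_{t-s}(y-x)\,\1\{r<d(z,(y,s))<1\}\,\xi(dy\,ds).
\]
We will only use $X$ at countably many points $z$.

\begin{lemma}\label{l.X}
The family $X$ has the annulus property. For $x\in A$, $r\le r_A$ and $s,t\in\R$,
\begin{equation}\label{e.SHEF}
\Var(\Psi_r(x,t)-X_r(x,t))\le C,\qquad
\E(\Psi_r(x,t)-\Psi_r(x,s))^2\le C\,\frac{|t-s|^{1/2}}r .
\end{equation}
\end{lemma}
\begin{proof}
The measure $\omega=2\pi p_u(y)^2\,dy\,du$ on $\R^2\times(0,\infty)$ is invariant under $(y,u)\mapsto(\lambda y,\lambda^2u)$, and $\omega\{r^2<u<1\}=\log(1/r)$. The set $\Omega_r=\{u<r^2,\ |y|>r\}$ has mass $\int_0^1e^{-1/u}\frac{du}{2u}$, which is finite and independent of $r$. Almost everywhere,
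\begin{equation}\label{e.cut}
\1\{r<|y|\vee\sqrt u<1\}=\1\{r^2<u<1\}+\1_{\Omega_r}-\1_{\Omega_1}.
\end{equation}
Thus $\Var X_r(z)=\log(1/r)$. Each increment of $X$ is an integral of the noise over its annulus, so the annulus property follows.

Write $\mu=\mu_{r,x}$. Since $\mu(B(y,\rho))\le C\rho/r$ for all $y$ and $\rho$, we have
\begin{equation}\label{e.heat}
\|p_u*\mu\|_\infty\le\frac C{r\sqrt u}.
\end{equation}
The covariance of $\Psi_r(x,t)$ and $\Psi_r(x,s)$ is $\pi\int_{|t-s|}^\infty\iint p_u^D\,d\mu\,d\mu\,du$. The second bound in \eqref{e.SHEF} therefore follows from \eqref{e.heat} and $p^D\le p$.

For the first bound, we show that consecutive kernels in the list
\[
p^D_u\mu,\qquad(p_u*\mu)\1\{u<1\},\qquad p_u(\cdot-x)\1\{r^2<u<1\}
\]
are at bounded distance in $L^2(dy\,du)$. This suffices by \eqref{e.cut}.

For $u\ge1$, the norm $\|p_u^D\mu\|_2$ decays exponentially, uniformly in $\mu$, because $D$ is bounded. For $u<1$, the function $p_u*\mu-p_u^D\mu$ lies between $0$ and $(2\pi u)^{-1}$. Its integral is the probability that a Brownian motion started from $\mu$ leaves $D$ by time $u$, which is at most $2u/r_A^2$. So its $L^2$ norm is bounded. This handles the first pair.

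For the second pair, \eqref{e.heat} gives $\int_0^{r^2}\|p_u*\mu\|_2^2\,du\le C$. Finally,
\[
\|p_u*\mu-p_u(\cdot-x)\|_2^2\le r^2\|\nabla p_u\|_2^2\le Cr^2/u^2,
\]
which has bounded integral over $u>r^2$.
\end{proof}

\subsection{Uniform bounds}
At each fixed time $\Psi$ is a GFF. By \eqref{e.GFF}, \eqref{e.SHEF} and Kolmogorov's criterion, the circle averages of $\Gamma^i$, $\Phi$ and $\Psi$ have continuous versions.

\begin{lemma}\label{l.modulus}
Let $Y$ be either a GFF on $A$, or $\Psi$ on $A\times[-T,T]$. Almost surely there is $C<\infty$ such that
\begin{equation}\label{e.modulus}
|Y_r(z)-Y_{r'}(z')|\le C\sqrt{\log(1/r)\,\big(1+\log(r'/r)\big)}
\end{equation}
whenever $r\le r'\le r_A$ and $d(z,z')\le2r'$. Moreover, almost surely there is $C<\infty$ such that
\begin{equation}\label{e.compare}
|\Psi_{2^{-j}}(z)-X_{2^{-j}}(z)|\le C\sqrt n
\end{equation}
whenever $2^{-n}\le2^{-j}\le r_A$ and $z\in(2^{-n}\Z^2\times4^{-n}\Z)\cap(A\times[-T,T])$.
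\end{lemma}
\begin{proof}
Restrict to $r\in[e^{-n},e^{1-n}]$ and $r'\in[e^{-n'},e^{1-n'}]$, with $n'\le n$. By \eqref{e.GFF} and \eqref{e.SHEF}, the process $Y_r(z)-Y_{r'}(z')$ indexed by $(z,z',r,r')$ satisfies the hypotheses of Lemma \ref{l.sup} with $\sigma^2=C(1+n-n')$. Since $\sum_nne^{-n}<\infty$, the Borel--Cantelli lemma gives \eqref{e.modulus} for large $n$. Continuity handles the remaining $n$.

For each $n$, \eqref{e.compare} concerns $O(n16^n)$ centered Gaussian variables of bounded variance. A union bound and Borel--Cantelli conclude.
\end{proof}

\section{Uniform branching}\label{s.branch}

We work along the scales
\[
r_k=2^{-k^6},\qquad L_k=\log(1/r_k),\qquad\ell_k=L_{k+1}-L_k\asymp k^5,\qquad M_k=e^{2\ell_k},
\]
with tolerance $\eta_k=k^{-1/4}$. A \emph{$k$-square} is a dyadic square of side $r_k$, and a \emph{$k$-interval} is a dyadic interval of length $r_k^2$. Each is divided into $M_k$ \emph{children} of generation $k+1$. We say that a field $Y$ has \emph{slope $a$} on a set, at step $k$, if
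\[
|Y_{r_{k+1}}(z)-Y_{r_k}(z)-a\ell_k|\le\eta_k\ell_k\qquad\text{for all $z$ in that set.}
\]
Put $\I_0(\ba)=\sum_ia_i^2/4$. Finite vectors are extended by zeros.

\begin{prop}\label{p.branch}
Almost surely, for all $A$, $T$, $m$ and $\ba\in\Q^m$ there is $k_0$ such that the following hold at every step $k\ge k_0$.
\begin{enumerate}[(a)]
\item Let $\theta=\I_0(\ba)<1$. Every $k$-square $Q\subset A$ has at least $M_k^{1-\theta-\eta_k}$ children on which $\Gamma^i$ has slope $a_i$ for all $i\le m$.
\item Let $m=1$ and $\theta=a_1^2/4<1$. For every $t\in[-T,T]$, every $k$-square $Q\subset A$ has at least $M_k^{1-\theta-\eta_k}$ children $Q'$ such that $\Psi$ has slope $a_1$ on $Q'\times\{t\}$.
\item Let $\theta=\I(\ba)<1$. Let $J\subset[-T,T]$ be any $k$-interval, and let $Q_1,\dots,Q_m\subset A$ be any pairwise disjoint $k$-squares. Then $J$ has at least $M_k^{1-\theta-\eta_k}$ children $J'$ with the following property: each $Q_i$ has a child $Q_i'$ such that $\Psi$ has slope $a_i$ on $Q_i'\times J'$.
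\end{enumerate}
\end{prop}

We call these children \emph{good}. Increasing $k_0$, we may assume that there are always at least two of them.

\subsection{A two-point estimate}
Let $Y$ have the annulus property, and fix $r<R$ with $\ell=\log(R/r)\ge1$. For $a\in\R$, define
\[
\T^a(z)=\big\{|Y_{Re^{-u}}(z)-Y_R(z)-au|\le\sqrt\ell\ \text{ for all }u\in[0,\ell]\big\},
\qquad V^a(z)=\frac{\1_{\T^a(z)}}{\P(\T^a(z))}.
\]

\begin{lemma}\label{l.two}
There is $C=C(a)$ such that, whenever $d(z,z')\le R$,
\[
\E[V^a(z)V^a(z')]\le e^{C\sqrt\ell}\Big(\frac R{d(z,z')\vee r}\Big)^{a^2/2}.
\]
\end{lemma}
\begin{proof}
By the Cameron--Martin formula and Brownian scaling, with $B$ a standard Brownian motion,
\begin{equation}\label{e.tube}
\P(\T^a(z))\ge\P\big(\sup\nolimits_{[0,1]}|B|\le1\big)\,e^{-a^2\ell/2-|a|\sqrt\ell}.
\end{equation}
Let $\rho=d(z,z')$. If $\rho\le2r$, bound the expectation by $1/\P(\T^a(z))$ and use \eqref{e.tube}.

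Otherwise, consider the annulus around $z$ with radii $(2\rho\wedge R,R)$, and the annuli around $z$ and $z'$ with radii $(r,\rho/2)$. They are disjoint, so the three increments are independent. Their variances add up to at least $2\ell-\log(8R/\rho)$. On $\T^a(z)\cap\T^a(z')$, each of these increments is within $2\sqrt\ell$ of $av$, where $v$ is its variance. By Chernoff's bound this has probability at most $e^{-a^2v/2+2|a|\sqrt\ell}$. Hence
\[
\P(\T^a(z)\cap\T^a(z'))\le e^{-a^2\ell+6|a|\sqrt\ell}(8R/\rho)^{a^2/2},
\]
and \eqref{e.tube} concludes.
\end{proof}

\subsection{Proof of the branching estimate}

\begin{proof}[Proof of Proposition \ref{p.branch}]
By countability we may fix $A$, $T$ and $\ba$. For large $k$, define $\T^a$ and $V^a$ with
\[
R=2^{-k^3}r_k,\qquad r=r_{k+1},\qquad\text{so that }\ell\le Ck^5 .
\]
By the corner of a square we mean its lower left corner. We now define \emph{trials}, each with a family $(W_v)_{v\in\Lambda}$.

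In cases (a) and (b), a trial is a dyadic square $S\subset Q$ of side $R/2$, and $\Lambda$ is the set of corners of the $(k+1)$-squares in $S$. In case (a), put $W_x=\prod_{i\le m}V^{a_i}(x)$, where the $i$-th factor is built from $\Gamma^i$. In case (b), take $t\in r^2\Z\cap[-T,T]$ and put $W_x=V^{a_1}(x,t)$, built from $X$.

In case (c), fix a dyadic square of side $R/2$ in each $Q_i$, and let $\Lambda_i$ be the set of corners of the $(k+1)$-squares in it. A trial is a dyadic interval $S\subset J$ of length $R^2$, and $\Lambda$ is the set of left endpoints of the $(k+1)$-intervals in $S$. Using $X$, put
\[
W_t=\prod_{i\le m}W_t^i,\qquad W_t^i=\frac1{|\Lambda_i|}\sum_{x\in\Lambda_i}V^{a_i}(x,t).
\]
In all cases, the trial \emph{succeeds} if at least $M_k^{1-\theta-\eta_k}$ of the $W_v$ are positive.

\begin{claim}\label{c.trial}
For large $k$, each trial succeeds with probability at least $e^{-Ck^{5/2}}$.
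\end{claim}

We first finish the proof assuming the claim. In $Q$, or in $J$, we can find $4^{k^3-2}$ trials at mutual distance at least $2R$, using the parabolic distance for intervals. They are independent by the annulus property. For large $k$, the probability that all of them fail is at most
\[
\big(1-e^{-Ck^{5/2}}\big)^{4^{k^3-2}}\le\exp(-2^{k^3}).
\]
There are at most $e^{Ck^6}$ choices of $Q$, of $(Q,t)$, or of $(J,Q_1,\dots,Q_m)$. By Borel--Cantelli, almost surely, for all large $k$ every choice has a successful trial.

It remains to see that positive values of $W$ give good children. Suppose that $\T^a(z')$ holds for $X$ at one of the above grid points. Let $z\in A\times[-T,T]$ with $d(z,z')\le2r$. By \eqref{e.modulus}, and \eqref{e.compare} with $n=(k+1)^6$,
\begin{align*}
\Psi_{r_{k+1}}(z)-\Psi_{r_k}(z)&=\Psi_r(z')-\Psi_R(z')+O(k^{9/2})\\
&=X_r(z')-X_R(z')+O(k^{9/2})=a\ell_k+O(k^{9/2}),
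\end{align*}
uniformly in $z$ and $z'$. The error is $o(\eta_k\ell_k)$, because $\eta_k\ell_k\asymp k^{19/4}$. This proves (c). It also proves (b), since every $t\in[-T,T]$ is within $r^2$ of a grid time. For (a), use the same computation for $\Gamma^i$, without the comparison step.

\begin{proof}[Proof of Claim \ref{c.trial}]
Let $M=|\Lambda|$, so that $M\ge4^{-k^3-1}M_k$. We check the hypotheses of Lemma \ref{l.PZ} with $\beta=e^{C\sqrt\ell}$. This suffices, because for large $k$
\[
M^{1-\theta}/(32\beta^2)\ge M_k^{1-\theta}e^{-Ck^3}\ge M_k^{1-\theta-\eta_k}.
\]

In cases (a) and (b) we have $\E W_x=1$ and $M=(R/2r)^2$. Lemma \ref{l.two} gives
\[
\E[W_xW_{x'}]\le e^{C\sqrt\ell}\Big(\frac R{|x-x'|\vee r}\Big)^{2\theta}.
\]
Both hypotheses follow, since $2\theta<2$.

In case (c), disjoint $k$-squares are at distance at least $r_k\ge2R$. So the processes $W^1,\dots,W^m$ are independent, and $\E W_t=1$. For $s,t\in\Lambda$ let $\delta=|t-s|^{1/2}\vee r$. By Lemma \ref{l.two},
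\[
\E[W_t^iW_s^i]\le e^{C\sqrt\ell}\max_{x\in\Lambda_i}\frac1{|\Lambda_i|}\sum_{x'\in\Lambda_i}\Big(\frac R{|x-x'|\vee\delta}\Big)^{a_i^2/2}.
\]
Group the terms according to whether $|x-x'|\vee\delta\in[\rho,2\rho)$, where $\rho=2^j\delta\le R$ and $j\ge0$. There are at most $C\ell$ groups. Each contains a proportion at most $C(\rho/R)^2$ of $\Lambda_i$, and so contributes at most
\[
C(R/\rho)^{a_i^2/2-2}\le C(R/\delta)^{2c(a_i)}.
\]
Multiplying over $i$, we obtain
\[
\E[W_tW_s]\le e^{C\sqrt\ell}\Big(\frac{R^2}{|t-s|\vee r^2}\Big)^{\theta}.
\]
Both hypotheses follow, since $M=R^2/r^2$ and $\theta<1$.
\end{proof}
\end{proof}

\subsection{Cantor sets}
The next two lemmas are deterministic. The first selects the slopes.

\begin{lemma}\label{l.slopes}
Let $\I_*$ be $\I_0$ or $\I$. Let $\K\subset\{\I_*\le1\}$ be a continuum in $\R^\N$, and let $\theta=\sup_\K\I_*$. There are vectors $\ba^j\in\Q^j$, $j\ge1$, with $\I_*(\ba^j)\le(1-1/j)\theta$ and with the following property.

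Let $k_1<k_2<\cdots$ satisfy $L_{k_{j+1}}\ge jL_{k_j}$. Let $y_1,y_2,\dots$ be real functions of small $\epsilon$ such that, for each $i$,
\begin{gather}
|y_i(r_{k+1})-y_i(r_k)-a_i^j\ell_k|\le\eta_k\ell_k\quad\text{whenever }j\ge i\text{ and }k_j\le k<k_{j+1},\label{e.follow}\\
\sup_{r_{k+1}\le\epsilon\le r_k}|y_i(\epsilon)-y_i(r_k)|=o(L_k).\label{e.between}
\end{gather}
Then the cluster set of $(y_i(\epsilon)/\log(1/\epsilon))_{i\ge1}$ is $\K$.
\end{lemma}

By \eqref{e.modulus}, the circle averages of $\Gamma^i$ and $\Psi$ satisfy \eqref{e.between} at every point, with an error $O(k^{11/2})$.

\begin{proof}
Fix a metric for the product topology. Since $\K$ is compact and connected, for each $N$ there is a finite chain in $\K$, with steps at most $1/N$, that starts at any given point and is $1/N$-dense in $\K$. Concatenating these chains gives a sequence $(\bb^j)$ in $\K$ with cluster set $\K$, such that $b_i^{j}-b_i^{j-1}\to0$ for each $i$.

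All coordinates on $\K$ are bounded by $3$. For $i\le j$, choose rationals with
\[
|a_i^j|\le(1-1/j)|b_i^j|,\qquad|a_i^j-b_i^j|\le4/j .
\]
The functions $a^2/4$ and $c(a)$ are even, convex and zero at $0$. Hence $\I_*(\ba^j)\le(1-1/j)\theta$.

Fix $i$, let $j\to\infty$, and sum \eqref{e.follow} up to some $k\in[k_j,k_{j+1}]$. The steps before $k_{j-1}$ contribute $O(L_{k_{j-1}})=o(L_k)$. The later steps have slope $a_i^{j-1}$ or $a_i^j$, and both equal $b_i^j+o(1)$. Thus $y_i(r_k)/L_k=b_i^j+o(1)$. By \eqref{e.between} and $L_{k+1}/L_k\to1$,
\[
\sup_{r_{k_{j+1}}\le\epsilon\le r_{k_j}}\Big|\frac{y_i(\epsilon)}{\log(1/\epsilon)}-b_i^j\Big|\longrightarrow0 .
\]
So the cluster set is that of $(\bb^j)$.
\end{proof}

In the second lemma, the \emph{cells} are either squares, with $\kappa=2$, or intervals, with $\kappa=1$. For $\theta\in[0,1]$ put
\[
N_k(\theta)=\max\big(2,\lceil M_k^{1-\theta-\eta_k}\rceil\big).
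\]

\begin{lemma}\label{l.Cantor}
Start from a $k_1$-cell, and select $N_k(\theta)$ children of each selected $k$-cell. The set of limit points of the branches carries a probability measure $\nu$ that vanishes on countable sets and on sets of dimension less than $\kappa(1-\theta)$.
\end{lemma}
\begin{proof}
Let $\nu$ be the image of the uniform measure on the branches. A $k$-cell has side $s_k=e^{-2L_k/\kappa}$. A set $U$ of diameter at most $s_k$ meets at most nine $k$-cells, so
\[
\nu(U)\le9\prod_{k_1\le l<k}N_l(\theta)^{-1}.
\]
As $N_l(\theta)\ge2$, there are no atoms. The right side is also at most $s_k^{\kappa(1-\theta)-o(1)}$. Since $\log s_{k+1}/\log s_k\to1$, for each $0<s<\kappa(1-\theta)$ we get $\nu(U)\le C_s(\operatorname{diam}U)^s$ for all $U$. Hence $\nu$ vanishes on sets of zero $s$-dimensional Hausdorff measure.
\end{proof}

\section{Possible thickness functions for the OU-GFF}\label{s.OU}

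We first study the coordinates in \eqref{e.OU}, and then sum the series. We will use the following fact. A continuous path with relatively compact range has a continuum as its cluster set, because this set is a decreasing intersection of continua.

\subsection{Infinitely many independent fields}
Let $\mathcal G_x\subset\R^\N$ be the cluster set of
\[
\mathbf g_\epsilon(x)=\big(\Gamma^i_\epsilon(x)/\log(1/\epsilon)\big)_{i\ge1}.
\]

\begin{prop}\label{p.vector}
Almost surely, every $\mathcal G_x$ is a continuum in $\{\I_0\le1\}$, and
\begin{equation}\label{e.upperOU}
\dim\{x:\sup\nolimits_{\mathcal G_x}\I_0\ge\theta\}\le2(1-\theta)\qquad\text{for all }\theta\in[0,1].
\end{equation}
Moreover, for every continuum $\K\subset\{\I_0\le1\}$, the set $\{x:\mathcal G_x=\K\}$ is uncountable and has dimension $2(1-\sup_\K\I_0)$.
\end{prop}
\begin{proof}
For nonzero $v\in\Q^m$, the field $\Gamma=|v|^{-1}\sum_iv_i\Gamma^i$ is a GFF. Fix a rational $q>0$. The expected number of $x\in2^{-n}\Z^2\cap A$ with $\Gamma_{2^{-n}}(x)\ge qn\log2$ is at most $C2^{n(2-q^2/2)}$. By \eqref{e.modulus}, a point in the interior of $A$ with $\limsup_\epsilon\Gamma_\epsilon/\log(1/\epsilon)>q$ is within $2^{1-n}$ of such a grid point for infinitely many $n$. So, almost surely, these points form a set of dimension at most $2-q^2/2$ if $q\le2$, and there are none if $q>2$.

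Taking $v=\pm e_i$, each coordinate of $\mathbf g_\epsilon(x)$ is bounded as $\epsilon\to0$. Thus $\mathcal G_x$ is a continuum. If $\ba\in\mathcal G_x$ has $\|\ba\|_2>q$, then $\sum_iv_ia_i>q|v|$ for some rational $v$. A countable union now gives $\mathcal G_x\subset\{\I_0\le1\}$ and \eqref{e.upperOU}.

For the lower bound, fix a realization for which Lemma \ref{l.modulus} and Proposition \ref{p.branch} hold. Fix a closed disc $A\subset D$. Given $\K$, take $\theta$ and $(\ba^j)$ from Lemma \ref{l.slopes}, and note that $\I_0(\ba^j)<1$ and $\I_0(\ba^j)\le\theta$. Choose $k_j$ as in that lemma, larger than the threshold $k_0$ for $\ba^j$, and such that $A$ contains a $k_1$-square.

Start from that square. At each step $k\in[k_j,k_{j+1})$, use Proposition \ref{p.branch}(a) to select $N_k(\theta)$ children of each selected square that are good for $\ba^j$. By Lemma \ref{l.slopes}, every limit point $x$ has $\mathcal G_x=\K$. Lemma \ref{l.Cantor} and \eqref{e.upperOU} finish the proof.
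\end{proof}

\subsection{From coordinates to functions}
Since $\sum_ih_i(t)^2=1$, Dini's theorem gives
\[
\sigma_m^2:=\sup_{|t|\le T}\sum_{i>m}h_i(t)^2\longrightarrow0\qquad\text{as }m\to\infty .
\]

\begin{lemma}\label{l.tail}
There is a deterministic $C=C(A,T)$ such that almost surely, for all $m$,
\[
\limsup_{\epsilon\to0}\ \sup_{x\in A,\,|t|\le T}\frac{|\Phi_\epsilon(x,t)-\sum_{i\le m}h_i(t)\Gamma^i_\epsilon(x)|}{\log(1/\epsilon)}\le C\sigma_m .
\]
\end{lemma}
\begin{proof}
For $\epsilon\in[e^{-n},e^{1-n}]$, the remainder has variance at most $\sigma_m^2(n+C)$. It is independent of the subtracted sum, so its increments have no larger variance than those of $\Phi$. The latter are controlled by \eqref{e.GFF} and by
\[
\E(\Phi_\epsilon(x,t)-\Phi_\epsilon(x,s))^2\le|t-s|(n+C).
\]
Apply Lemma \ref{l.sup} with $\sigma^2=1\vee\sigma_m^2(n+C)$ and with $K$ independent of $m$, and then Borel--Cantelli.
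\end{proof}

\begin{proof}[Proof of Theorem \ref{t.OU}]
The map $\iota(\ba)=\sum_ia_ih_i$ is a bijection from $\{\I_0\le1\}$ to $\B$, and $\EE(\iota(\ba))=4\I_0(\ba)$. On $[-T,T]$, the terms with $i>m$ add up to at most $2\sigma_m$ in absolute value. So $\iota$ is continuous from a compact subset of $\R^\N$ to $C(\R)$, and hence is a homeomorphism onto $\B$.

Fix $x$. Every sequence of radii tending to $0$ has a subsequence along which $\mathbf g_\epsilon(x)$ converges, to some $\ba\in\mathcal G_x$. By Lemma \ref{l.tail}, whenever $\mathbf g_\epsilon(x)\to\ba$ along a sequence, $\Phi_\epsilon(x,\cdot)/\log(1/\epsilon)\to\iota(\ba)$ locally uniformly along it. Thus $\K_x=\iota(\mathcal G_x)$, and $\g_x^\pm$ are the envelopes of $\K_x$. The theorem now follows from Proposition \ref{p.vector}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.OU}]
Part (i) holds because $\g_x=g$ if and only if $\K_x=\{g\}$.

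For (ii), suppose that $\g_x^+=g$. Every $f\in\K_x$ satisfies $f\le g$, and for each $t$ one of them has $f(t)=g(t)$. Hence $\EE^+(g)\le\sup_{\K_x}\EE\le4$. This gives necessity and, by \eqref{e.upperOU}, the upper bound on the dimension.

Conversely, let $\EE^+(g)\le4$. The sublevel sets of $\EE$ are compact in $C(\R)$, so the infima defining $\EE^+(g)$ are attained. Therefore
\[
\K=\{f:f\le g,\ \EE(f)\le\EE^+(g)\}
\]
is a nonempty compact convex subset of $\B$ with upper envelope $g$. Apply Theorem \ref{t.OU}(ii) to $\K$.

For (iii), the reproducing property gives $\max_{f\in\B}|f(t)-f(s)|=2\sqrt{2-2e^{-|t-s|/2}}$. This bound passes to envelopes, and it is attained by (i).
\end{proof}

\section{Stochastic heat equation}\label{s.SHEF}

\subsection{Upper bound for the exceptional times}
For $\theta\ge0$, let $F_\theta$ be the set of times $t$ for which there are finitely many distinct points $x_1,\dots,x_m\in D$ with
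\[
\limsup_{\epsilon\to0}\sum_{i\le m}c\Big(\frac{\Psi_\epsilon(x_i,t)}{\log(1/\epsilon)}\Big)>\theta .
\]
The upper limit is outside the sum, so all points are examined at the same radius. The following proof adapts the covering argument of \cite[Section 5]{ES}.

\begin{prop}\label{p.upper}
Almost surely, $F_1=\emptyset$ and $\dim F_\theta\le1-\theta$ for all $\theta\in[0,1]$.
\end{prop}
\begin{proof}
Fix $T$, rationals $q_1,\dots,q_m>2$, and disjoint dyadic squares $Q_1,\dots,Q_m\subset D$ with union $A$. Put $\theta'=\sum_ic(q_i)$. Let $R\le r_A$ be a power of $2$ smaller than half the distance between any two of the squares. For large $n$, call $t\in4^{-n}\Z\cap[-T,T]$ \emph{$n$-bad} if each $Q_i$ contains a point $x\in2^{-n}\Z^2$ with
\[
|X_{2^{-n}}(x,t)-X_R(x,t)|\ge q_in\log2 .
\]
The $m$ conditions are independent, and the $i$-th has probability at most $C4^n2^{-nq_i^2/2}=C4^{-nc(q_i)}$. So the expected number of $n$-bad times is at most $C4^{n(1-\theta')}$.

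Consider the set of times that lie within $4^{-n}$ of an $n$-bad time for infinitely many $n$. Almost surely, it is empty if $\theta'>1$, and has dimension at most $1-\theta'$ otherwise. There are countably many such sets, so it suffices to show that those with $\theta'>\theta$ cover $F_\theta$.

Let $t\in F_\theta$. By \eqref{e.modulus}, there is a subsequence along which
\[
\frac{|\Psi_{2^{-n}}(x_i,t)|}{n\log2}\longrightarrow a_i\in[0,\infty],\qquad\text{with }\sum_ic(a_i)>\theta .
\]
Discard the indices with $a_i\le2$. Choose rationals $q_i\in(2,a_i)$ with $\sum_ic(q_i)>\theta$, disjoint dyadic squares $Q_i\ni x_i$, and $T>|t|$. By \eqref{e.modulus}, \eqref{e.compare} and the local boundedness of $\Psi_R$, the grid time nearest to $t$ is $n$-bad for all large $n$ in the subsequence.
\end{proof}

In particular, the case $m=1$ shows that almost surely
\begin{equation}\label{e.sqrt8}
\limsup_{\epsilon\to0}\frac{|\Psi_\epsilon(x,t)|}{\log(1/\epsilon)}\le\sqrt8\qquad\text{for all }(x,t)\in D\times\R .
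\end{equation}

\subsection{Exceptional times with prescribed thick points}

\begin{proof}[Proof of Theorem \ref{t.cluster}]
The $i$-th coordinate of the path defining $\K_{\bx,t}$ is defined for small $\epsilon$, and we extend it by a constant. By \eqref{e.sqrt8}, the path is then continuous with relatively compact range, so $\K_{\bx,t}$ is a continuum. If this set contains $\ba$ with $\I(\ba)>\theta'\ge0$, then a finite partial sum of $\I(\ba)$ exceeds $\theta'$, and $t\in F_{\theta'}$. Proposition \ref{p.upper} thus gives (i) and the upper bound in (ii).

For the lower bound, fix a realization for which Lemma \ref{l.modulus} and Proposition \ref{p.branch} hold. Take $\theta$ and $(\ba^j)$ from Lemma \ref{l.slopes}. We may assume that the given interval lies in some $[-T,T]$. Choose closed discs $B_i\subset U_i$, and put $A_j=B_1\cup\dots\cup B_j$. Choose $k_j$ as in Lemma \ref{l.slopes}, so large that:
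\begin{itemize}
\item $k_j$ exceeds the threshold $k_0$ for $(A_j,T,\ba^j)$;
\item $B_j$ contains more than $9j$ of the $k_j$-squares;
\item the given interval contains a $k_1$-interval.
\end{itemize}

We now select intervals. For $k_j\le k<k_{j+1}$, each selected $k$-interval will carry $j$ pairwise disjoint $k$-squares $Q_i\subset B_i$, $i\le j$. Start with a $k_1$-interval inside the given interval, carrying any $k_1$-square in $B_1$.

Given a selected $k$-interval and its squares, use Proposition \ref{p.branch}(c) to select $N_k(\theta)$ children that are good for $\ba^j$. Each of them carries the corresponding squares $Q_1',\dots,Q_j'$, which are again disjoint. If $k+1=k_{j+1}$, give each selected child one more $(k+1)$-square, contained in $B_{j+1}$ and disjoint from its other squares. This is possible because a square meets only nine squares of its own generation.

Along a branch, the intervals shrink to a time $t$, and the $i$-th squares shrink to a point $x_i\in U_i$. These points are distinct, since any two of them lie in disjoint squares. The functions $y_i(\epsilon)=\Psi_\epsilon(x_i,t)$ satisfy \eqref{e.follow} and \eqref{e.between}, so $\K_{\bx,t}=\K$. Lemma \ref{l.Cantor} with $\kappa=1$ concludes.
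\end{proof}

\begin{proof}[Proof of Theorem \ref{t.SHEF}(i) and (ii)]
Part (i) follows from $F_1=\emptyset$. The times in (ii) belong to $F_{\theta'}$ for all $0\le\theta'<\theta$, which gives the upper bound on their dimension.

For the lower bound, run the previous construction with $\K=\{(\g_1,\g_2,\dots)\}$, extending the sequence by zeros if it is finite. Let $\nu$ be the measure of Lemma \ref{l.Cantor}. Every time in the Cantor set has distinct points of thicknesses $\g_i$. If it has a further super-thick point, then it belongs to $F_{\theta+1/N}$ for some $N$. Each of these sets is empty or has dimension less than $1-\theta$, so it is $\nu$-null. Hence $\nu$-almost every time has the required property, and Lemma \ref{l.Cantor} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.critical}]
The condition $\g^2\le4+4/N$ is equivalent to $Nc(\g)\le1$. When it holds, $E_{N,\g}$ contains the times given by Theorem \ref{t.SHEF}(ii) for $\g_1=\dots=\g_N=\g$. On the other hand, $E_{N,\g}\subset F_{\theta'}$ for all $\theta'<Nc(\g)$, so Proposition \ref{p.upper} gives the remaining assertions.
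\end{proof}

\begin{proof}[Proof of Corollary \ref{c.limsup}]
Let $e_i$ be the coordinate vectors of $\R^\N$. The star
\[
\K=\{se_i:i\ge1,\ 0\le s\le\g\}
\]
is a continuum for the product topology, and $\sup_\K\I=c(\g)\le1$. If $\K_{\bx,t}=\K$, then $\g_{x_i}^+(t)=\g$ for all $i$. Theorem \ref{t.cluster} therefore gives an uncountable set of such times, of dimension $1-c(\g)=2-\g^2/4$. Conversely, a time with even one point satisfying $\g^+_x(t)=\g$ lies in $F_{\theta'}$ for all $\theta'<c(\g)$.
\end{proof}

\subsection{Thick points at all times}
It remains to prove Theorem \ref{t.SHEF}(iii). The upper bound holds even for the upper limit.

\begin{prop}\label{p.slices}
Almost surely, for all $t\in\R$ and $\g>0$,
\[
\dim\Big\{x\in D:\limsup_{\epsilon\to0}\frac{|\Psi_\epsilon(x,t)|}{\log(1/\epsilon)}\ge\g\Big\}\le\Big(2-\frac{\g^2}2\Big)_+ .
\]
\end{prop}
\begin{proof}
Fix $T$, a dyadic square $Q\subset D$, and rationals $q>0$ and $\eta\in(0,1)$. For large $n$, let $j=\lceil\eta n\rceil$. Given $t'\in4^{-n}\Z\cap[-T,T]$, call $x\in2^{-n}\Z^2\cap Q$ \emph{high} if
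\[
|X_{2^{-n}}(x,t')-X_{2^{-j}}(x,t')|\ge qn\log2 .
\]
This has probability at most $2\cdot2^{-nq^2/2}$. Call a dyadic square of side $2^{-j}$ in $Q$ \emph{crowded} if it contains more than $2^{n(2-q^2/2+\eta)}$ high points. By Markov's inequality, this has probability at most $8\cdot4^{-j}2^{-\eta n}$.

Split these squares into nine classes according to their coordinates modulo $3$. Within a class, they are crowded independently, by the annulus property. Fix an integer $N>2/\eta$. If there are more than $9N$ crowded squares, then some class contains $N$ of them. This has probability at most $9(C2^{-\eta n})^N$, and there are $O(4^n)$ grid times.

By Borel--Cantelli, almost surely, for large $n$ and every grid time there are at most $9N$ crowded squares. The other squares contain at most $C2^{n(2-q^2/2+3\eta)}$ high points in total.

Now take any $t\in[-T,T]$, and let $t_n$ be a nearest point of $4^{-n}\Z$. Suppose that the upper limit at $x\in Q$ exceeds $q+3\eta$. By \eqref{e.sqrt8}, we have $|\Psi_{2^{-j}}(x,t)|\le3\eta n\log2$ for large $n$. By \eqref{e.modulus} and \eqref{e.compare}, for infinitely many $n$ the grid point nearest to $x$ is high at time $t_n$.

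So $x$ lies, for infinitely many $n$, in a union of $9N$ sets of diameter $C2^{-\eta n}$ and $C2^{n(2-q^2/2+3\eta)}$ sets of diameter $C2^{-n}$. These sets depend on $t$ but not on $x$. The sum over $n$ of the $s$-th powers of their diameters is finite for every $s>(2-q^2/2+3\eta)_+$. Letting $q\uparrow\g$ and $\eta\downarrow0$ with $q+3\eta<\g$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.SHEF}(iii)]
The upper bound is trivial for $\g=0$, and otherwise follows from Proposition \ref{p.slices}.

For the lower bound, fix a realization as before, a time $t\in[-T,T]$, a value $\g\in[-2,2]$ and a closed disc $A\subset D$. Choose rationals $a^j\to\g$ with $|a^j|\le(1-1/j)|\g|$. Choose increasing integers $k_j$ larger than the corresponding thresholds of Proposition \ref{p.branch}(b), and such that $A$ contains a $k_1$-square.

Starting from that square, at each step $k\in[k_j,k_{j+1})$ select $N_k(\g^2/4)$ children of each selected square that are good for $a^j$ at time $t$. At every limit point $x$,
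\[
\Psi_{r_{k+1}}(x,t)-\Psi_{r_k}(x,t)=(\g+o(1))\ell_k .
\]
Summing and using \eqref{e.between} gives $\g_x(t)=\g$. By Lemma \ref{l.Cantor}, these points form an uncountable set of dimension at least $2-\g^2/2$.
\end{proof}

\begin{thebibliography}{DPRZ01}

\bibitem[AT07]{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[Amb26]{Amb} K.~Ambrose. Thick points of log-correlated Gaussian fields do not depend on the mollifier. arXiv:2609.08132, 2026.

\bibitem[AB14]{AB} N.~Attia and J.~Barral. Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\R^d$. \emph{Comm. Math. Phys.} 331 (2014), 139--187.

\bibitem[BS07]{BS} J.~Barral and S.~Seuret. Renewal of singularity sets of random self-similar measures. \emph{Adv. in Appl. Probab.} 39 (2007), 162--188.

\bibitem[BDG01]{BDG} E.~Bolthausen, J.-D. Deuschel and G.~Giacomin. Entropic repulsion and the maximum of the two-dimensional harmonic crystal. \emph{Ann. Probab.} 29 (2001), 1670--1692.

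\bibitem[CH17]{CH} A.~Cipriani and R.~S. Hazra. Thick points for Gaussian free fields with different cut-offs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 79--97.

\bibitem[DPRZ01]{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni. Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk. \emph{Acta Math.} 186 (2001), 239--270.

\bibitem[ES26]{ES} F.~Espinosa Vergara and A.~Sep\'ulveda. Thick points under Gaussian free field dynamics. arXiv:2606.11043, 2026.

\bibitem[HMP10]{HMP} X.~Hu, J.~Miller and Y.~Peres. Thick points of the Gaussian free field. \emph{Ann. Probab.} 38 (2010), 896--926.

\bibitem[Str64]{Str} V.~Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 3 (1964), 211--226.

\end{thebibliography}
\end{document}
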